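\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\T{\mathbb T}
\def\H{\mathcal H}
\def\B{\mathcal B}
\def\D{\mathcal D}
\def\K{\mathcal K}
\def\E{\mathcal E}
\def\M{\mathcal M}
\def\NN{\mathcal N}
\def\X{\mathcal X}
\def\F{\mathscr F}
\def\J{\mathscr J}
\def\e{\mathrm e}
\def\d{\mathrm d}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal decay conditions for topological crystals\\ perturbed by infinitely many new edges}
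\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Schr\"odinger operators on a $d$-dimensional topological crystal to which infinitely many edges of arbitrary length are added. The wave operators are shown to exist and to be complete as soon as the total weight of the new edges at a vertex $x$ is a short-range function of $x$. This removes two of the three conditions imposed on these edges by Richard and Tsuzu. Singular continuous spectrum is absent if this weight is $O(|x|^{-3/2})$ for $d=1$, or $O(|x|^{-2})$ for $d\geq 2$, and also under a condition which is weaker than theirs. Both exponents are optimal: for any smaller exponent we construct a perturbation with singular continuous spectrum, on $\Z^d$ itself if $d\leq 3$.
\end{abstract}

\section{Introduction}\label{sec_intro}

Take a periodic graph carrying a periodic Schr\"odinger operator $H_0$, and draw on it infinitely many additional edges, of any length and with small weights. How small must these weights be for the new operator $H$ to keep the spectral and scattering properties of $H_0$? For a potential, a decay slightly faster than $|x|^{-1}$ is enough. New edges are more delicate, since they can couple a fixed vertex directly to arbitrarily remote ones.

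This setting was introduced by Richard and Tsuzu in \cite{RT}. Their theorem contains three conditions on the set $F_+$ of new edges. The first one asks that the degree $\deg_{F_+}(x)$, that is the total normalized weight of the new edges at $x$, be a short-range function. The second one limits the weight sent by any vertex to a distant annulus. Under these two conditions, $H$ has no singular continuous spectrum and its eigenvalues accumulate only at thresholds. With a third condition, the local wave operators exist and are complete.

We prove that the first condition alone gives the existence and the completeness of the wave operators. The second condition can be weakened considerably, but it cannot be dropped from the spectral statement. For $\deg_{F_+}(x)=O(|x|^{-\rho})$ we determine both ranges of validity exactly, endpoints included. The scattering statement holds on all connected $d$-dimensional crystals if and only if $\rho>1$, and the spectral statement holds on all of them if and only if $\rho\geq\rho_d$, where
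\begin{equation}\label{eq_rho}
\rho_1:=\tfrac32,\qquad \rho_d:=2\quad\hbox{for } d\geq 2 .
\end{equation}

Two examples show the size of the gain. In both of them the vertices and the initial edges have weight $1$, two vertices are joined by at most one new edge, and $\<x\>:=(1+|x|^2)^{1/2}$.

\begin{Example}[Product weights]\label{ex_product}
On $\Z^d$, let the new edge between $x$ and $y$ have a weight at most $C\<x\>^\alpha\<y\>^\alpha$. This covers Examples 1.1 and 1.2 of \cite{RT}, where $\alpha<-d-2$ is required. If $d\geq2$, all the conclusions hold for every $\alpha<-d$, which is the whole range in which this bound makes the degree finite. If $d=1$, the scattering statement holds for $\alpha<-1$ and the spectral statement for $\alpha\leq-3/2$. The last two conditions also replace the condition $\alpha<-3$ in Example 1.3 of \cite{RT}.
\end{Example}

\begin{Example}[Homogeneous weights]\label{ex_homogeneous}
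On $\Z^d$, join any two distinct vertices $x$ and $y$ by a new edge of weight $(\<x\>+\<y\>)^{-d-\rho}$. All the conclusions hold for $\rho>1$. The theorem of \cite{RT} applies only for $\rho>2$, and the perturbation is trace class only for $\rho>d$.
\end{Example}

Let us explain where the improvement comes from. In \cite{RT}, Mourre theory is applied to $H$, and this requires $H-H_0$ to be of class $C^{1,1}$ with respect to a conjugate operator. Here Mourre theory is applied to $H_0$ only. The perturbation is dominated, as a quadratic form, by a short-range potential, however long the new edges are. Stationary scattering theory then gives the wave operators, and confines the singular spectrum to the thresholds and to an exceptional set of measure zero. Most of the work concerns this set. We show that it is discrete outside the thresholds under our assumptions, and that it can contain a Cantor set when $\rho<\rho_d$.

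We now mention the works which are closest to ours. For topological crystals we refer to \cite{Su}. Decaying potentials on $\Z^d$ are treated in \cite{BS}, finitely supported modifications of lattices in \cite{AIM}, and short-range changes of the weights on a general crystal in \cite{PR}. Modified wave operators for long-range potentials are constructed in \cite{Ta}. All these perturbations are local. The criterion of \cite{GK} applies to graphs which are not locally finite, but it is of trace class type and does not address singular continuous spectrum. Such spectrum is exhibited in \cite{KPST} on graphs with infinitely many edges at each vertex; these graphs are exactly periodic, and are not decaying perturbations of a locally finite crystal. We know of no earlier improvement of the theorem of \cite{RT}.

Several ideas used below are borrowed. The stationary scheme is that of Kato, Kuroda and Lavine, see \cite{RS4,Ya}, set in the spaces of Agmon and H\"ormander \cite{AH}. The idea of proving that exceptional energies are eigenvalues is that of \cite{Ag}. The conjugate operator is due to G\'erard and Nier \cite{GN98}, and we use their corrected construction \cite{GN23}. One-sided resolvent estimates go back to Mourre \cite{Mo} and Jensen \cite{Je}. The exponent $\rho_1=3/2$ corresponds to the critical H\"older exponent $1/2$ of the Friedrichs model. For that model, Pavlov and Petras \cite{PP} found non-trivial singular spectrum below the critical exponent, and Dyn'kin, Naboko and Yakovlev \cite{DNY} settled the borderline case. Our counterexamples realize a model of this kind on a graph. For $d\geq2$ they also use wave packets of the type found in Knapp's example from Fourier restriction theory.

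The paper is organized as follows. Section \ref{sec_main} contains the framework and the statements. In Section \ref{sec_Mourre} we collect the resolvent estimates for $H_0$. The main theorem is proved in Section \ref{sec_proof}, which ends with the verification of the two examples above. The counterexamples are constructed in Section \ref{sec_sharp}.

\section{Framework and main results}\label{sec_main}

\subsection{Graphs and topological crystals}

We follow the notation of \cite{RT}. A graph $X$ has a vertex set $V(X)$ and an edge set $E(X)$. Each edge has two orientations, and $A(X)$ is the set of oriented edges. An oriented edge $\e$ has an origin $o(\e)$, a terminal vertex $t(\e)$ and a reverse $\overline\e$, and $A(X)_x$ consists of the oriented edges with origin $x$. The same notation is used for any set of edges. A measure $m$ assigns a number $m(x)>0$ to each vertex and a number $m(\e)=m(\overline\e)\geq0$ to each edge. We set
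$$
a(\e):=\frac{m(\e)}{m(o(\e))},\qquad \deg_m(x):=\sum_{\e\in A(X)_x}a(\e),
$$
and always assume that $\deg_m$ is bounded. The Laplacian
$$
[\Delta(X,m)f](x):=\sum_{\e\in A(X)_x}a(\e)\big(f(t(\e))-f(x)\big)
$$
is then bounded and self-adjoint in the space $\ell^2(X,m)$ with norm $\big(\sum_x m(x)|f(x)|^2\big)^{1/2}$. Scalar products are linear in the first argument.

A $d$-dimensional topological crystal is a regular covering $X$ of a finite graph with transformation group $\Z^d$. Once representatives $x_1,\dots,x_n$ of the orbits are fixed, every vertex is uniquely of the form $x=\mu x_j$ with $\mu\in\Z^d$. We write $\lfloor x\rfloor:=\mu$ and $\<x\>:=(1+|\mu|^2)^{1/2}$. For a periodic measure $m_0$ and a real periodic function $R_0$, the unperturbed operator is
$$
H_0:=-\Delta(X,m_0)+R_0 .
$$
We also put $a_0(\e):=m_0(\e)/m_0(o(\e))$, and call the crystal connected if the edges with $m_0(\e)>0$ connect all its vertices.

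A function $g:V(X)\to\R$ is \emph{short-range} if
$$
\int_1^\infty\d\lambda\sup_{\lambda<|\lfloor x\rfloor|<2\lambda}|g(x)|<\infty .
$$
In terms of the shells $\Omega_k:=\{x\mid 2^k\leq\<x\><2^{k+1}\}$, this is equivalent to $\sum_{k\geq0}2^k\max_{\Omega_k}|g|<\infty$. In particular $\<x\>g(x)\to0$ at infinity.

\subsection{Perturbations and statement of the results}

Let $F_+$ be a possibly infinite set of new edges between vertices of $X$, and let $F_-\subset E(X)$ be finite. The perturbed graph $\X$ has the vertex set $V(X)$ and the edge set $(E(X)\setminus F_-)\cup F_+$. Given a measure $m$ on $\X$ and a bounded real function $R$, we consider
$$
H:=-\Delta(\X,m)+R,\qquad \deg_{F_+}(x):=\sum_{\e\in A(F_+)_x}a(\e).
$$
The two Hilbert spaces are related by the unitary map $\J:\ell^2(X,m_0)\to\ell^2(\X,m)$ given by $\J f:=(m_0/m)^{1/2}f$.

\begin{Theorem}\label{thm_main}
Assume that the following three functions are short-range:
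\begin{equation}\label{eq_SR}
x\mapsto\sum_{\e\in A(X)_x\setminus A(F_-)}|a(\e)-a_0(\e)|,\qquad R-R_0,\qquad \deg_{F_+}.
\end{equation}
Then there is a closed discrete set $\tau\subset\R$, depending only on $H_0$, outside which $H_0$ is purely absolutely continuous, and the following assertions hold.
\begin{enumerate}
\item The wave operators
$$
W_\pm:=\mathop{\hbox{\rm s-lim}}_{t\to\pm\infty}e^{itH}\J e^{-itH_0}E^{H_0}_{ac}(\R)
$$
exist, and $\Ran(W_-)=\Ran(W_+)=E^H_{ac}(\R)\ell^2(\X,m)$.
\item Suppose in addition that one of the following conditions is satisfied:
\begin{enumerate}
\item[(a)] the function
\begin{equation}\label{eq_q}
q(x):=\sum_{\e\in A(F_+)_x}a(\e)\,\<t(\e)\>^2\deg_{F_+}(t(\e))
\end{equation}
is finite and tends to $0$ at infinity;
\item[(b)] $d=1$, $\deg_{F_+}(x)\leq C\<x\>^{-3/2}$ and $C^{-1}\leq m(x)\leq C$ for some $C$ and all $x$.
\end{enumerate}
Then $\sigma_{sc}(H)=\emptyset$, and every closed interval in $\R\setminus\tau$ contains only finitely many eigenvalues of $H$, counted with multiplicity.
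\end{enumerate}
\end{Theorem}

The bounds on $m(x)$ in (b) are automatic on a connected crystal. Indeed, along all but finitely many edges with $m_0(\e)>0$, the increment of $\log(m/m_0)$ equals $\log\frac{a(\e)}{a_0(\e)}-\log\frac{a(\overline\e)}{a_0(\overline\e)}$, and for $d=1$ these increments are absolutely summable by \eqref{eq_SR}.

The main theorem of \cite{RT} assumes \eqref{eq_SR} together with
\begin{equation}\label{eq_RT1}
\int_1^\infty c(\lambda)\,\d\lambda<\infty,\qquad c(\lambda)^2:=\sup_x\sum_{\substack{\e\in A(F_+)_x\\ \lambda\leq|\lfloor t(\e)\rfloor|\leq2\lambda}}a(\e).
\end{equation}
For the wave operators it also assumes that, for some $s>1/2$,
\begin{equation}\label{eq_RT2}
\sup_x\ \<x\>^{2s}\sum_{\e\in A(F_+)_x}a(\e)\<t(\e)\>^{2s}<\infty .
\end{equation}
The next statement shows that this theorem is contained in Theorem \ref{thm_main}.

\begin{Proposition}\label{prop_compare}
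If $\deg_{F_+}$ is short-range, then condition (a) follows from any one of the following: condition \eqref{eq_RT1}; the bound $c(\lambda)=O(\lambda^{-1/2})$; condition \eqref{eq_RT2}; the bound $\deg_{F_+}(x)=O(\<x\>^{-2})$.
\end{Proposition}

Suppose now that the crystal is connected, that the first two functions in \eqref{eq_SR} are short-range, and that $\deg_{F_+}(x)=O(\<x\>^{-\rho})$. Then assertion 1 holds if $\rho>1$, and the conclusion of assertion 2 holds if $\rho\geq\rho_d$. Neither range can be enlarged.

\begin{Theorem}\label{thm_sharp}
Let $d\geq1$. In both statements below, $F_-=\emptyset$, $R_0=0$, and $m=m_0=1$ on all vertices and on all initial edges.
\begin{enumerate}
\item For every $\rho<\rho_d$ there exist a connected $d$-dimensional topological crystal, equal to $\Z^d$ if $d\leq3$, weighted new edges $F_+$ and a potential $R$ with
$$
\deg_{F_+}(x)+|R(x)|\leq C\<x\>^{-\rho},
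$$
such that $\sigma_{sc}(H)\neq\emptyset$ and the eigenvalues of $H$ have uncountably many accumulation points.
\item On $\Z^d$ with $R=0$, there exist weighted new edges with $\deg_{F_+}(x)\leq\<x\>^{-1}$ for which the wave operators do not exist.
\end{enumerate}
\end{Theorem}

For $1<\rho<\rho_d$, complete wave operators can thus coexist with singular continuous spectrum. For $d\geq4$ the first example lives on a decorated lattice, and we do not determine the best spectral exponent for the particular crystal $\Z^d$.

\section{The periodic operator and Mourre theory}\label{sec_Mourre}

From now on, multiplication by $m_0^{1/2}$ and by $m^{1/2}$ identifies $\ell^2(X,m_0)$ and $\ell^2(\X,m)$ with the unweighted space $\H:=\ell^2(V(X))=\ell^2(\Z^d;\C^n)$. We keep the names $H_0$ and $H$, and $\J$ becomes the identity. We write $G(z):=(H_0-z)^{-1}$.

\subsection{Limiting absorption}

The operator $H_0$ is a convolution with a finitely supported kernel. The Fourier transform $[\F f](\xi):=\sum_\mu e^{-2\pi i\xi\cdot\mu}f(\mu)$, with $\xi\in\T^d=\R^d/\Z^d$, turns it into the multiplication by a Hermitian matrix $h_0(\xi)$ whose entries are trigonometric polynomials. Hence $H_0$ is analytically fibered, and the following result applies. Recall that $H_0\in C^2(A)$ means that $t\mapsto e^{-itA}H_0e^{itA}$ is strongly of class $C^2$.

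\begin{Theorem}[{\cite[Thm.~1.1]{GN23}}]\label{thm_GN}
There is a closed discrete set $\tau\subset\R$ such that every point of $\R\setminus\tau$ lies in an open interval $J\subset\R\setminus\tau$ for which there is a self-adjoint operator $A$ with the following properties: $\F A\F^*$ is the closure of a first order differential operator on $C^\infty(\T^d;\C^n)$ with smooth coefficients, $H_0\in C^2(A)$, and
\begin{equation}\label{eq_Mourre}
E^{H_0}(J)[iH_0,A]E^{H_0}(J)\geq\tfrac12E^{H_0}(J).
\end{equation}
\end{Theorem}

If $d=1$, Rellich's theorem \cite[Thm.~II.6.1]{Ka} gives $h_0(\xi)=\sum_\ell\omega_\ell(\xi)p_\ell(\xi)$, with eigenvalues $\omega_\ell$ and projections $p_\ell$ which are real analytic on $\R$. In this case we add to $\tau$ the finitely many values $\omega_\ell(\xi)$ with $\xi\in[0,1]$ and $\omega_\ell'(\xi)=0$. A compact interval $I\subset\R\setminus\tau$ is called \emph{admissible} if it is contained in one of the intervals $J$, and $A$ then denotes the corresponding operator. Every compact subset of $\R\setminus\tau$ is covered by the interiors of finitely many admissible intervals.

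Let $\K:=(\D(A),\H)_{1/2,1}$ be the real interpolation space. The limiting absorption principle \cite[Thm.~7.4.1]{ABG} states that for an admissible $I$
\begin{equation}\label{eq_LAP}
\begin{gathered}
G(z):\K\to\K^*\hbox{ has a bounded and weak$^*$ continuous extension}\\
\hbox{to } I_\pm:=\{z\mid \re z\in I,\ 0\leq\pm\im z\leq1\}.
\end{gathered}
\end{equation}
The boundary values are denoted by $G(\lambda\pm i0)$. In particular, $H_0$ is purely absolutely continuous outside $\tau$.

Let $\Lambda$ and $P_k$ be the operators of multiplication by $\<x\>$ and by the characteristic function of $\Omega_k$. The Agmon--H\"ormander space $\B$ and its dual are defined by the norms
$$
\|f\|_\B:=\sum_k2^{k/2}\|P_kf\|,\qquad\|u\|_{\B^*}:=\sup_k2^{-k/2}\|P_ku\| .
$$
The space $\D(\Lambda)$ is continuously and densely embedded in $\B$. Since $\F A\F^*$ is of first order, one has $\D(\Lambda)\subset\D(A)$ and $\|Af\|\leq C\|\Lambda f\|$. Thus $\|f\|_\K\leq C\|f\|^{1/2}\|\Lambda f\|^{1/2}$, and by applying this to each $P_kf$ one sees that $\B$ is continuously embedded in $\K$. So \eqref{eq_LAP} also holds from $\B$ to $\B^*$.

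\subsection{A one-sided estimate}

Let $\Pi_+$ and $\Pi_-$ be the spectral projections of $A$ on $[0,\infty)$ and $(-\infty,0)$. By interpolation and duality they are bounded on $\K$ and on $\K^*$. For $\lambda\in I$ we can therefore define
$$
Q(\lambda):=\Pi_-G(\lambda+i0)+\Pi_+G(\lambda-i0),
$$
which is bounded from $\B$ to $\B^*$. Unlike $G(\lambda\pm i0)$, this operator maps $\D(\Lambda)$ into $\H$. This is an estimate of the type found in \cite{Mo,Je}. We include a proof because the weight $\Lambda$ is needed with the exact power $1$.

\begin{Proposition}\label{prop_Q}
If $I$ is admissible, then $\|Q(\lambda)f\|\leq C\|\Lambda f\|$ for all $\lambda\in I$ and $f\in\D(\Lambda)$.
\end{Proposition}

\begin{proof}
Set $B:=1+|A|$. We first show that $B[H_0,\Pi_-]B$ is bounded. Let $\varphi\in\Ran\Pi_-$ and $\psi\in\Ran\Pi_+$ have bounded spectral support for $A$. Put $\varphi_t:=Be^{-tB}\varphi$, $\psi_t:=Be^{-tB}\psi$ and $\beta(t):=\<H_0\varphi_t,\psi_t\>$. Since $B=1\pm A$ on $\Ran\Pi_\pm$, one has $\beta''(t)=\<H_2\varphi_t,\psi_t\>$ with the bounded operator $H_2:=4H_0+4[A,H_0]+[A,[A,H_0]]$. Moreover $\int_0^\infty t\|\varphi_t\|^2\d t=\frac14\|\varphi\|^2$, and similarly for $\psi$. Hence
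$$
|\<H_0B\varphi,B\psi\>|=\Big|\int_0^\infty t\beta''(t)\,\d t\Big|\leq\tfrac14\|H_2\|\|\varphi\|\|\psi\| .
$$
The claim follows, because $[H_0,\Pi_-]=\Pi_+H_0\Pi_--\Pi_-H_0\Pi_+$.

Now let $z=\lambda+i\epsilon$ with $\lambda\in I$ and $0<\epsilon\leq1$, and let $f\in\D(A)$. Then $u:=G(z)f$ belongs to $\D(A)$, and $v:=\Pi_-u$ satisfies
$$
(H_0-z)v=g:=\Pi_-f+[H_0,\Pi_-]u .
$$
The first step and \eqref{eq_LAP} give $\|Bg\|\leq\|Bf\|+C\|B^{-1}u\|\leq C\|Bf\|$. As $\<v,Av\>\leq0$, one has
$$
\<[iH_0,A]v,v\>=2\im\<H_0v,Av\>=2\epsilon\<v,Av\>+2\im\<Ag,v\>\leq2\|Ag\|\|v\| .
$$
On the other hand $\|E^{H_0}(\R\setminus J)v\|\leq C\|g\|$, so \eqref{eq_Mourre} bounds the left-hand side from below by $\frac12\|v\|^2-C\|g\|\|v\|$. Therefore $\|\Pi_-G(\lambda+i\epsilon)f\|\leq C\|Bf\|$. The same argument applies to $\Pi_+G(\lambda-i\epsilon)$, since both $\im z$ and $\<v,Av\>$ change sign. It remains to let $\epsilon\to0$ and to use $\|Bf\|\leq C\|\Lambda f\|$.
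\end{proof}

\section{Proof of the main result}\label{sec_proof}

Until the end of the proof of Theorem \ref{thm_main}, the functions \eqref{eq_SR} are assumed to be short-range. We start with the structure of $Z:=H-H_0$. Its non-local part is described by
$$
[Lf](x):=\sum_{\e\in A(F_+)_x}\sqrt{a(\e)a(\overline\e)}\,f(t(\e)).
$$

\begin{Lemma}\label{lem_Z}
\begin{enumerate}
\item[(i)] One has $Z=Z_0-L$, where $Z_0$ is a real symmetric matrix, $Z_0(x,y)=0$ if $|\lfloor x\rfloor-\lfloor y\rfloor|$ exceeds a fixed number, and $z_0(x):=\sum_y|Z_0(x,y)|$ is short-range.
\item[(ii)] One has $Z=DSD$, where $S$ is bounded and self-adjoint in $\H$ and
$$
D=\sum_k(2^{-k}\epsilon_k)^{1/2}P_k,\qquad\epsilon_k>0,\qquad\sum_k\epsilon_k<\infty .
$$
The series for $D$ converges in operator norm from $\H$ to $\B$ and from $\B^*$ to $\H$. In particular, $Z$ extends to a compact operator from $\B^*$ to $\B$.
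\item[(iii)] Under condition (a), $Z$ is compact from $\H$ to $\D(\Lambda)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) In $\H$ one has
$$
[Hf](x)=\big(\deg_m(x)+R(x)\big)f(x)-\sum_{\e\in A(\X)_x}\sqrt{a(\e)a(\overline\e)}\,f(t(\e)),
$$
and a similar formula holds for $H_0$. The set $F_-$ affects finitely many matrix elements, and $\deg_m+R-\deg_{m_0}-R_0$ is short-range. For an initial edge which is not removed, the numbers $a_0(\e)$ and $a_0(\overline\e)$ belong to a finite set, and are both zero or both positive. As a geometric mean lies between its two arguments, in both cases
$$
\Big|\sqrt{a(\e)a(\overline\e)}-\sqrt{a_0(\e)a_0(\overline\e)}\Big|\leq C\big(|a(\e)-a_0(\e)|+|a(\overline\e)-a_0(\overline\e)|\big).
$$
Since the initial edges have bounded length, (i) follows.

(ii) The Cauchy--Schwarz inequality on $A(F_+)$ gives
$$
|\<Lf,g\>|\leq\Big(\sum_{\e}a(\overline\e)|f(t(\e))|^2\Big)^{1/2}\Big(\sum_{\e}a(\e)|g(o(\e))|^2\Big)^{1/2}=\big\|\deg_{F_+}^{1/2}f\big\|\,\big\|\deg_{F_+}^{1/2}g\big\| .
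$$
In the same way $|\<Z_0f,g\>|\leq\|z_0^{1/2}f\|\|z_0^{1/2}g\|$. With $\epsilon_k:=2^{-k}+2^k\max_{\Omega_k}(z_0+\deg_{F_+})$ we get $|\<Zf,g\>|\leq\|Df\|\|Dg\|$, and this defines $S$. By the Cauchy--Schwarz inequality again, the terms with $k\geq k_0$ in the series for $D$ form an operator of norm at most $(\sum_{k\geq k_0}\epsilon_k)^{1/2}$ from $\H$ to $\B$. The same bound holds from $\B^*$ to $\H$. Compactness follows since each $P_k$ has finite rank.

(iii) The matrix of $\Lambda Z_0$ has a bounded number of non-zero entries in each row and column, and these entries tend to $0$. Thus $\Lambda Z_0$ is compact. Next,
$$
|[Lf](y)|^2\leq\deg_{F_+}(y)\sum_{\e\in A(F_+)_y}a(\overline\e)|f(t(\e))|^2 .
$$
We multiply by $\<y\>^2$, sum over $y$ and reverse the edges. This gives $\|\Lambda Lf\|\leq\|q^{1/2}f\|$. As the multiplication by $q^{1/2}$ is compact, so is $\Lambda L$.
\end{proof}

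For $\lambda\notin\tau$ we set
$$
\NN(\lambda):=\{f\in\B\mid f+ZG(\lambda+i0)f=0\},\qquad\E:=\{\lambda\in\R\setminus\tau\mid\NN(\lambda)\neq\{0\}\}.
$$
By Lemma \ref{lem_Z}(ii), each space $\NN(\lambda)$ has finite dimension.

\begin{Proposition}\label{prop_scat}
The set $\tau\cup\E$ is closed and has Lebesgue measure zero, and $H$ is purely absolutely continuous on its complement. The wave operators $W_\pm$ exist and are complete.
\end{Proposition}

\begin{proof}
Let $I$ be admissible. By \eqref{eq_LAP} and Lemma \ref{lem_Z}(ii), the operator $T(z):=DG(z)D$ is a uniform limit on $I_+$ of finite matrices with continuous entries. So it is compact, norm continuous on $I_+$ and analytic in the interior. For $\im z>0$, the resolvent equation shows that $1+ST(z)$ is invertible and that
\begin{equation}\label{eq_res}
D(H-z)^{-1}D=T(z)\big(1+ST(z)\big)^{-1}.
\end{equation}
For a family with these properties, the set of $\lambda\in I$ at which $1+ST(\lambda+i0)$ is not invertible is closed and has measure zero, by the boundary form of the analytic Fredholm theorem \cite[Thm.~1.8.3]{Ya}. This set is $\E\cap I$, because $D$ maps the kernel of $1+ST(\lambda+i0)$ bijectively onto $\NN(\lambda)$.

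Let $I'$ be a bounded open interval whose closure does not meet $\tau\cup\E$. By \eqref{eq_res} and its adjoint, $D(H-z)^{-1}D$ is uniformly bounded for $\re z\in I'$ and $0<|\im z|\leq1$, and so is $DG(z)D$. Since $D$ has dense range, $H$ is purely absolutely continuous on $I'$ \cite[Thm.~XIII.20]{RS4}. Moreover $D$ is $H$-smooth and $H_0$-smooth on $I'$. Together with $Z=DSD$, this implies that both
$$
e^{itH}e^{-itH_0}E^{H_0}(I')\qquad\hbox{and}\qquad e^{itH_0}e^{-itH}E^H(I')
$$
have strong limits as $t\to\pm\infty$ \cite[Thms.~XIII.30 and XIII.31]{RS4}. Countably many such intervals cover a set of full measure. Hence the limits exist on the whole absolutely continuous subspaces of $H_0$ and of $H$, which gives existence and completeness.
\end{proof}

The link between $\E$ and the operator $Q(\lambda)$ is the following.

\begin{Lemma}\label{lem_N}
Let $\lambda$ belong to an admissible interval.
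\begin{enumerate}
\item[(i)] If $f\in\NN(\lambda)$, then $u:=G(\lambda+i0)f$ satisfies $u=Q(\lambda)f$ and $(H_0-\lambda)u=f=-Zu$.
\item[(ii)] If $u\in\H$ and $Hu=\lambda u$, then $Zu\in\NN(\lambda)$ and $u=-Q(\lambda)Zu$.
\end{enumerate}
In particular, the eigenvalues of $H$ outside $\tau$ belong to $\E$ and have finite multiplicity.
\end{Lemma}

\begin{proof}
(i) The number $\<u,f\>=-\<Du,SDu\>$ is real. Hence the non-negative quadratic form defined on $\K$ by $\frac1{2i}\big(G(\lambda+i0)-G(\lambda-i0)\big)$ vanishes at $f$. By the Cauchy--Schwarz inequality $G(\lambda+i0)f=G(\lambda-i0)f$ in $\K^*$, and so $u=Q(\lambda)f$. The equation $(H_0-\lambda)u=f$ holds at each vertex, because $H_0$ has finite range.

(ii) Let $f:=-Zu=(H_0-\lambda)u$, which belongs to $\B$. Then $G(\lambda+i\epsilon)f=u+i\epsilon G(\lambda+i\epsilon)u$ tends to $u$, since $\lambda$ is not an eigenvalue of $H_0$. Thus $f\in\NN(\lambda)$, and (i) applies.
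\end{proof}

It remains to show that $\E$ is locally finite in $\R\setminus\tau$.

\begin{Proposition}\label{prop_a}
Under condition (a), $\E$ has no accumulation point in $\R\setminus\tau$.
\end{Proposition}

\begin{proof}
Let $I$ be admissible and $\lambda\in I$. By Proposition \ref{prop_Q} and Lemma \ref{lem_Z}, the operator $ZQ(\lambda)$ is compact both in $\B$ and in $\D(\Lambda)$. So $1+ZQ(\lambda)$ is Fredholm of index $0$ in both spaces, and a standard argument shows that its two kernels coincide. Indeed, let $n_\B$ and $n_\Lambda$ be their dimensions. The inclusion $\D(\Lambda)\subset\B$ gives $n_\Lambda\leq n_\B$. Since this inclusion has dense range, the restriction of functionals maps the kernel of the transposed operator in $\B^*$ injectively into its kernel in $\D(\Lambda)^*$. As both indices vanish, $n_\B\leq n_\Lambda$.

Now let $0\neq f\in\NN(\lambda)$. By Lemma \ref{lem_N}(i), $f$ lies in the kernel just considered, and hence $f\in\D(\Lambda)$. Then $u=Q(\lambda)f$ belongs to $\H$, is not zero, and satisfies $Hu=\lambda u$. So every point of $\E\cap I$ is an eigenvalue.

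If $\E\cap I$ were infinite, there would be an orthonormal sequence $(u_j)$ of eigenvectors with eigenvalues in $I$. Lemma \ref{lem_N}(ii) and Proposition \ref{prop_Q} would give $1\leq C\|\Lambda Zu_j\|$, in contradiction with the compactness of $\Lambda Z$.
\end{proof}

Under condition (b), $Z$ need not map $\H$ into $\D(\Lambda)$, and we only obtain solutions which decay like $\<x\>^{-1/2}$. We shall see that an approximate orthogonality between them is sufficient.

\begin{Proposition}\label{prop_b}
Under condition (b), $\E$ has no accumulation point in $\R\setminus\tau$.
\end{Proposition}

\begin{proof}
We regard functions as $\C^n$-valued sequences on $\Z$, and operators as matrices of $n\times n$ blocks. The characteristic function of $[-r,r]$ is denoted by $\chi_r$. The bounds on $m$ give $a(\overline\e)\leq Ca(\e)$, and therefore
\begin{equation}\label{eq_rows}
\sum_\nu|L(\mu,\nu)|\leq C\<\mu\>^{-3/2}.
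\end{equation}
Short-range functions are summable for $d=1$. Thus $\sum_{\mu,\nu}|Z(\mu,\nu)|<\infty$, and $Z:\ell^\infty\to\ell^1$ is compact. Let $\B^*_0$ be the closure of $\H$ in $\B^*$. It consists of the $u$ with $2^{-k/2}\|P_ku\|\to0$, and it contains the space $c_0$ of sequences tending to $0$. Note also that $\B\subset\ell^1$. We set
$$
\M(\lambda):=\{u\in\B_0^*\mid(H_0-\lambda)u=-Zu\}.
$$
By Proposition \ref{prop_Q} and by density, $Q(\lambda)\B\subset\B_0^*$. Lemma \ref{lem_N}(i) then shows that $\M(\lambda)\neq\{0\}$ for $\lambda\in\E$. We fix $\lambda_0\notin\tau$ and let $\lambda$ vary in a small real neighborhood of $\lambda_0$. All constants are uniform in this neighborhood.

\emph{Step 1: an integral equation.} Choose $\kappa>0$ such that all zeros of $\det(h_0(\xi)-\lambda_0)$ in the strip $|\im\xi|\leq\kappa$ are real, and define
$$
g_\lambda^\pm(\mu):=\int_{[0,1]\pm i\kappa}e^{2\pi i\xi\mu}\big(h_0(\xi)-\lambda\big)^{-1}\d\xi .
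$$
Then $g_\lambda^\pm*(H_0-\lambda)v=v$ for every finitely supported $v$, and
$$
|g^\pm_\lambda(\mu)|+|\partial_\lambda g^\pm_\lambda(\mu)|\leq Ce^{-2\pi\kappa|\mu|}\qquad\hbox{for }\pm\mu\geq0 .
$$
Since $\lambda_0$ is not a critical value of any $\omega_\ell$, the residue theorem expresses $g_\lambda^-(\mu)-g_\lambda^+(\mu)$ as a finite sum $\sum_lC_l(\lambda)e^{2\pi i\xi_l(\lambda)\mu}$, where $C_l$ and $\xi_l$ are analytic in $\lambda$ and $\xi_l(\lambda)$ is real. Hence $|g_\lambda^\pm(\mu)|\leq C$ and $|\partial_\lambda g_\lambda^\pm(\mu)|\leq C\<\mu\>$ for all $\mu$.

Let $\Gamma_\lambda$ be the operator with kernel $g_\lambda^+(\mu-\nu)$ for $\mu\geq0$ and $g_\lambda^-(\mu-\nu)$ for $\mu<0$. By separating the cases $|\nu|\leq|\mu|$ and $|\nu|>|\mu|$ one finds
\begin{equation}\label{eq_Gamma}
\begin{gathered}
|\Gamma_\lambda(\mu,\nu)|\leq C,\qquad|\partial_\lambda\Gamma_\lambda(\mu,\nu)|\leq C\<\nu\>\qquad\hbox{for all }\mu,\nu,\\
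|\Gamma_\lambda(\mu,\nu)|\leq Ce^{-2\pi\kappa|\mu-\nu|}\qquad\hbox{for }|\nu|\leq|\mu| .
\end{gathered}
\end{equation}
In particular, $\Gamma_\lambda$ is bounded from $\ell^1$ to $c_0$.

Let $u\in\M(\lambda)$. The sequence $[H_0,\chi_r]u$ involves only the values of $u$ within a bounded distance of $\pm r$. As $u\in\B_0^*$, the average of $\|[H_0,\chi_r]u\|_1$ over $2^k\leq r<2^{k+1}$ tends to $0$. So $(H_0-\lambda)\chi_ru\to-Zu$ in $\ell^1$ along some sequence $r\to\infty$. By taking the convolution with $g_\lambda^\pm$ we obtain
\begin{equation}\label{eq_integral}
u=-\Gamma_\lambda Zu\in c_0 .
\end{equation}

\emph{Step 2: decay.} Let $u\in\M(\lambda)$ with $\|u\|_\infty=1$, and put $s(r):=\sup_{|\mu|\geq r}|u(\mu)|$. For large $r$, we infer from \eqref{eq_rows}, \eqref{eq_Gamma} and \eqref{eq_integral} that
$$
s(r)\leq Ce^{-\pi\kappa r}+C\sum_{|\nu|\geq r/2}|[Zu](\nu)|\leq Cr^{-1/2}+Cs(r/4)\sum_{|\lfloor x\rfloor|\geq r/2}z_0(x).
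$$
The last sum tends to $0$. Thus $r^{1/2}s(r)\leq C+\frac12(r/4)^{1/2}s(r/4)$ for $r$ beyond a fixed value, and $r^{1/2}s(r)$ is bounded by iteration. Since $z_0(x)\leq C\<x\>^{-1}$, every $u\in\M(\lambda)$ satisfies
\begin{equation}\label{eq_decay}
|u(\mu)|\leq C\<\mu\>^{-1/2}\|u\|_\infty,\qquad|[Zu](\mu)|\leq C\<\mu\>^{-3/2}\|u\|_\infty .
\end{equation}

\emph{Step 3: dependence on the energy.} Suppose that $\lambda_j\in\E$ and $0<\delta_j:=|\lambda_j-\lambda_0|\to0$. Choose $u_j\in\M(\lambda_j)$ with $\|u_j\|_\infty=1$. Then $(1+\Gamma_{\lambda_0}Z)u_j=(\Gamma_{\lambda_0}-\Gamma_{\lambda_j})Zu_j$, so that \eqref{eq_Gamma} and \eqref{eq_decay} give
$$
\|(1+\Gamma_{\lambda_0}Z)u_j\|_\infty\leq C\sum_\nu\min(1,\delta_j\<\nu\>)\<\nu\>^{-3/2}\leq C\delta_j^{1/2}.
$$
Also $\|(H-\lambda_0)u_j\|_\infty=\delta_j$. The bounded map $u\mapsto\big((1+\Gamma_{\lambda_0}Z)u,(H-\lambda_0)u\big)$ from $\ell^\infty$ to $\ell^\infty\times\ell^\infty$ has the kernel $\M(\lambda_0)$. Since $\Gamma_{\lambda_0}Z$ is compact, this kernel has finite dimension and the range is closed. Consequently there exist $v_j\in\M(\lambda_0)$ with
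\begin{equation}\label{eq_close}
\|u_j-v_j\|_\infty\leq C\delta_j^{1/2}.
\end{equation}
After passing to a subsequence, $v_j$ converges in $\ell^\infty$ to some $v\in\M(\lambda_0)$ with $\|v\|_\infty=1$.

\emph{Step 4: approximate orthogonality.} In the difference $\<\chi_rHu_j,v_j\>-\<\chi_ru_j,Hv_j\>$, the terms with both indices in $[-r,r]$ cancel. By \eqref{eq_rows} and \eqref{eq_decay}, and since $H+L$ has finite range, one gets for $r\geq1$
$$
\delta_j|\<\chi_ru_j,v_j\>|\leq\sum_{|\mu|\leq r<|\nu|}|H(\nu,\mu)|\big(|u_j(\nu)||v_j(\mu)|+|u_j(\mu)||v_j(\nu)|\big)\leq\frac Cr .
$$
Fix $N\geq1$ and take $r_j:=N/\delta_j$. With \eqref{eq_close} we obtain
\begin{equation}\label{eq_final}
\|\chi_{r_j}v_j\|^2\leq\frac CN+CN^{1/2}r_j^{-1/2}\|\chi_{r_j}v_j\|_1,
\end{equation}
where $C$ depends neither on $j$ nor on $N$. By \eqref{eq_decay} the right-hand side is bounded in $j$, and so $v\in\ell^2$ by Fatou's lemma. This implies that $r^{-1/2}\|\chi_rv\|_1\to0$ as $r\to\infty$. Moreover, \eqref{eq_decay} applied to $v_j-v$ gives $r_j^{-1/2}\|\chi_{r_j}(v_j-v)\|_1\leq C\|v_j-v\|_\infty\to0$. Hence the last term of \eqref{eq_final} tends to $0$, and $\|v\|^2\leq C/N$. As $N$ is arbitrary, this contradicts $\|v\|_\infty=1$.
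\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The statement on $H_0$ follows from \eqref{eq_LAP}, and assertion 1 is part of Proposition \ref{prop_scat}. Under (a) or (b), the set $\tau\cup\E$ is countable by Proposition \ref{prop_a} or \ref{prop_b}. It carries the singular part of the spectral measure of $H$, and therefore $\sigma_{sc}(H)=\emptyset$. A compact interval in $\R\setminus\tau$ meets $\E$ in a finite set. The claim on the eigenvalues then follows from Lemma \ref{lem_N} and from the boundedness of $H$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_compare}]
Let $c_k^2$ be the supremum over $x$ of the sum of $a(\e)$ over all $\e\in A(F_+)_x$ with $t(\e)\in\Omega_k$. For $k\geq2$ and $2^{k-2}\leq\lambda\leq2^{k-1}$ one has $c_k\leq c(\lambda)+c(2\lambda)+c(4\lambda)$. By integration in $\lambda$, condition \eqref{eq_RT1} gives $c_k\leq C2^{-k}$. So $c_k^2\leq C2^{-k}$ under each of the first two conditions, and
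$$
q(x)\leq\sum_k4^{k+1}\Big(\max_{\Omega_k}\deg_{F_+}\Big)\min\big(C2^{-k},\deg_{F_+}(x)\big).
$$
This is finite, and tends to $0$ by dominated convergence. Under \eqref{eq_RT2}, the boundedness of $\<y\>\deg_{F_+}(y)$ gives $q(x)\leq C\<x\>^{-2s}$. Under the last condition, $q\leq C\deg_{F_+}$.
\end{proof}

We can now return to the examples of the introduction.

\begin{proof}[Proof of Example \ref{ex_product}]
For $\alpha<-d$, summation over $y$ gives $\deg_{F_+}(x)\leq C\<x\>^\alpha$, which is short-range. If $d\geq2$ then $\alpha<-2$, and (a) holds by Proposition \ref{prop_compare}. If $d=1$ and $\alpha\leq-3/2$, then (b) holds. In Example 1.3 of \cite{RT}, one vertex of a one-dimensional crystal is joined to every other vertex $y$ with a weight $O(\<y\>^\alpha)$, and the same argument applies.
\end{proof}

\begin{proof}[Proof of Example \ref{ex_homogeneous}]
Here $\deg_{F_+}(x)$ is comparable to $\<x\>^{-\rho}$. For $\rho>1$ it is short-range, and
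$$
q(x)\leq C\sum_y(\<x\>+\<y\>)^{-d-\rho}\<y\>\leq C\<x\>^{1-\rho}.
$$
On the other hand, the choice $x=0$ in \eqref{eq_RT1} shows that $c(\lambda)\geq C^{-1}\lambda^{-\rho/2}$, so that this condition requires $\rho>2$. Finally, $Z$ is non-negative with trace $\sum_x\deg_{F_+}(x)$, and this sum is finite only for $\rho>d$.
\end{proof}

\section{Proof of the optimality}\label{sec_sharp}

The first counterexample is built in three stages. We construct a Friedrichs model with a prescribed singular spectrum, then a decaying function on the lattice which plays the role of its form factor, and finally the edges. The first stage is in the spirit of \cite{PP}.

\begin{Lemma}\label{lem_Friedrichs}
Let $J$ be a bounded open interval and let $0<\varepsilon<1$. There exist $E_0\in\R$, a non-negative function $\phi\in L^2(J)$ and a probability measure $\nu$ such that
\begin{equation}\label{eq_Friedrichs}
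\int\frac{\d\nu(\lambda)}{\lambda-z}=\Big(E_0-z-\int_J\frac{\phi(\lambda)^2}{\lambda-z}\,\d\lambda\Big)^{-1},\qquad\im z>0,
\end{equation}
and such that the following properties hold.
\begin{enumerate}
\item[(i)] The singular continuous part of $\nu$ is not zero, and the atoms of $\nu$ form a dense subset of a Cantor set.
\item[(ii)] There is $b>1$ such that for each $p\in\{1,2\}$ one can write $\phi^p=\sum_{k\geq0}\phi_k^p$ almost everywhere, with $\phi_k\geq0$ of the following form. For $r:=b^k$, the function $\phi_k$ is a sum of at most $Cr^\varepsilon$ pieces $\varphi\in C_c^\infty(J)$. Each piece is supported in an interval of length $1/r$ and satisfies
\begin{equation}\label{eq_piece}
|\varphi^{(j)}|\leq C_jr^{j-1/2+\varepsilon}\qquad\hbox{for all }j\geq0 .
\end{equation}
The constants are independent of $k$ and of the piece.
\end{enumerate}
\end{Lemma}

\begin{proof}
Set $\eta:=\varepsilon/2$. Let $K\subset J$ be the Cantor set obtained from a compact interval by keeping, at each step, the two end intervals of relative length $2^{-2/\eta}$. For $t\leq1$, the $t$-neighborhood of $K$ is covered by $Ct^{-\eta/2}$ intervals of length $t$. Let $\delta$ be a regularized distance to $K$ \cite[Ch.~VI, Thm.~2]{St}: it is smooth on $\R\setminus K$, it is comparable to $\dist(\cdot,K)$, and $|\delta^{(j)}|\leq C_j\delta^{1-j}$. By the covering property, $\delta^{\eta-1}$ is integrable on $J$.

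Choose $0\leq\chi\in C_c^\infty(J)$ such that $\{\chi>0\}$ is an interval containing $K$ and such that $\varrho:=\chi^2\delta^{\eta-1}$ has integral $1/2$. Let $\nu_s$ be a measure of mass $1/2$ on $K$ with a non-zero continuous part and a dense set of atoms. Then $\nu:=\varrho\,\d\lambda+\nu_s$ satisfies (i). Denote the left-hand side of \eqref{eq_Friedrichs} by $M(z)$, and put $E_0:=\int\lambda\,\d\nu$. The function $-1/M$ has a positive imaginary part and equals $z-E_0+O(1/z)$ at infinity. By the Herglotz representation,
$$
-\frac1{M(z)}=z-E_0+\int\frac{\d\nu'(\lambda)}{\lambda-z}
$$
for a finite positive measure $\nu'$.

On $\R\setminus K$ the boundary value $M(\lambda):=M(\lambda+i0)$ is smooth. It does not vanish: $\im M=\pi\varrho>0$ on the interval $\{\chi>0\}$, and at any other point the whole measure $\nu$ lies on one side. For $\lambda\in K$ one has $\varrho(t)\geq c|t-\lambda|^{\eta-1}$ for almost every $t$ near $\lambda$, so that $\im M(\lambda+i\epsilon)\to\infty$. Hence $-1/M$ has a finite boundary value at every real point. As the singular part of $\nu'$ is carried by the points where $\im(-1/M)$ tends to infinity, this part vanishes. Thus $\d\nu'=\phi^2\d\lambda$ with
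$$
\phi:=\chi\,\delta^{(\eta-1)/2}\,|M|^{-1},
$$
and \eqref{eq_Friedrichs} is proved.

We claim that $|M^{(j)}|\leq C_j\delta^{-1-j}$ on $J\setminus K$. Fix $\lambda_0$ in this set and let $t:=\dist(\lambda_0,K)$. Split $\nu$ with the cut-off $\zeta((\lambda-\lambda_0)/t)$, where $\zeta\in C_c^\infty\big((-\frac12,\frac12)\big)$ equals $1$ on $[-\frac14,\frac14]$. The outer part contributes $O(t^{-1-j})$ to $M^{(j)}(\lambda_0)$. The inner part has a density $t^{\eta-1}\Phi((\lambda-\lambda_0)/t)$, with $\Phi$ in a bounded subset of $C_c^\infty(\R)$, and it contributes $O(t^{\eta-1-j})$. This proves the claim.

Near $K$ one has $|M|\geq c\delta^{\eta-1}$, and therefore $|M^{(j)}|\leq C_j|M|\delta^{-j(1+\eta)}$. Away from $K$ the function $\phi$ is smooth. The Leibniz and chain rules now give
\begin{equation}\label{eq_phi}
|\phi^{(j)}|\leq C_j\,\delta^{(1-\eta)/2-j(1+\eta)}\qquad\hbox{on }J\setminus K .
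\end{equation}
Take smooth functions $\beta_k\geq0$ on $(0,\infty)$ with $\sum_{k\geq0}\beta_k^2=1$, where $\beta_k(t)=\beta_1(2^{k-1}t)$ is supported in $[2^{-k-1},2^{-k+1}]$ for $k\geq1$. Set $\phi_k:=\beta_k(\delta)^{2/p}\phi$ and $b:=2^{1+\eta}$. Since $\frac{1-\eta}{2(1+\eta)}\geq\frac12-\eta$, it follows from \eqref{eq_phi} that $\phi_k$ satisfies \eqref{eq_piece}. Its support is covered by $C2^{k\eta/2}2^{k\eta}\leq Cr^\varepsilon$ intervals of length $1/r$. A smooth partition of unity at the scale $1/r$ provides the pieces.
\end{proof}

Let $\N:=\{1,2,\dots\}$, and let $H_D$ be the compression to $\ell^2(\N^d)$ of the operator $-\Delta$ on $\Z^d$. In the next lemma, the summability of $w$ is what will make the degree function finite.

\begin{Lemma}\label{lem_w}
Let $d\in\{1,2,3\}$ and $1<\rho<\rho_d$. Let $\phi$ be given by Lemma \ref{lem_Friedrichs} for $J=(2d-1,2d+1)$ and for $\varepsilon$ small enough. Then there is a real $w\in\ell^1(\N^d)$ with $|w(x)|\leq C\<x\>^{-\rho}$ whose spectral measure for $H_D$ is $\phi^2\d\lambda$.
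\end{Lemma}

\begin{proof}
The unitary sine transform
$$
w(x)=(2/\pi)^{d/2}\int_{(0,\pi)^d}\sin(x_1\xi_1)\cdots\sin(x_d\xi_d)\,\hat w(\xi)\,\d\xi
$$
turns $H_D$ into the multiplication by $h(\xi):=2d-2\sum_j\cos\xi_j$. We shall define a real function $\hat w$. By expanding the sines, it suffices to prove the required bounds for the integrals $\int e^{ix\cdot\xi}\hat w(\xi)\d\xi$ with $x\in\Z^d$.

For $d=1$ we take $\hat w:=(2\sin\xi)^{1/2}\phi(h)$, which has the right spectral measure, and we use the decomposition with $p=1$. By \eqref{eq_piece} and two integrations by parts, the contribution of one piece is at most
$$
Cr^{-3/2+\varepsilon}\<x/r\>^{-2}\leq Cr^{\rho-3/2+\varepsilon}\<x\>^{-\rho}.
$$
The sum over the pieces and over $k$ converges if $2\varepsilon<3/2-\rho$. As $\rho>1$, one also has $w\in\ell^1$.

Now let $d\in\{2,3\}$ and $\varepsilon\leq1/24$. We use the decomposition with $p=2$, and place each $\phi_k$ on a small cap of the level sets of $h$. Introduce coordinates $(\xi_1,t)$ with $t\in\R^{d-1}$, and widths $\theta_j$ depending on $r=b^k$, as follows:
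\begin{align*}
d=2:\quad&\xi_2=\tfrac\pi2+t_1,&&\theta_1:=r^{-1+6\varepsilon};\\
d=3:\quad&\xi_2=\tfrac\pi2+t_1+t_2,\quad\xi_3=\tfrac\pi2+t_1-t_2,&&\theta_1:=r^{-1+12\varepsilon},\quad\theta_2:=r^{-6\varepsilon}.
\end{align*}
Then $\d\xi=(d-1)\,\d\xi_1\d t$ and $h=2d-2\cos\xi_1+\gamma(t)$, where $\gamma(t)=2\sin t_1$ if $d=2$ and $\gamma(t)=4\sin t_1\cos t_2$ if $d=3$. The widths satisfy
\begin{equation}\label{eq_widths}
\Theta:=\prod_j\theta_j=r^{-1+6\varepsilon},\qquad r^{-1}\leq\theta_1\leq r^{-1/2},\qquad\hbox{and}\quad r\theta_1\theta_2^2=1\ \hbox{ if }d=3 .
\end{equation}
Fix a real $\psi\in C_c^\infty(\R^{d-1})$ of $L^2$-norm $1$, supported in $|t|\leq1/8$, and put $\psi_k(t):=\Theta^{-1/2}\psi\big((t_j/\theta_j)_j\big)$. We require that $t_1$ stays so close to $1/10$ on the support of $\psi$ that the $\psi_k$ have disjoint supports. This is possible because $\theta_1$ decreases geometrically with $k$. Define
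$$
\hat w:=\Big(\frac{2\sin\xi_1}{d-1}\Big)^{1/2}\sum_k\phi_k(h)\,\psi_k(t).
$$
For $|t|\leq1/8$ one has $|\gamma(t)|\leq1/2$. The map $\xi_1\mapsto\lambda=h$ then covers $J$ once, while $\xi_1$ stays in a fixed compact subset of $(0,\pi)$. Thus $\hat w^2\d\xi=\sum_k\phi_k(\lambda)^2\psi_k(t)^2\d\lambda\,\d t$, and the spectral measure of $w$ is $\phi^2\d\lambda$.

Consider the term $\hat w_\varphi$ of $\hat w$ which corresponds to one piece $\varphi$ of $\phi_k$. Pick $\lambda_*=2d-2\cos s$ in the support of $\varphi$, with $s\in(\pi/3,2\pi/3)$. We make the affine change of variables $\xi=\xi_*+T\zeta$, with $\zeta=(\zeta_0,\dots,\zeta_{d-1})$, given by
$$
t_j=\theta_j\zeta_j,\qquad\xi_1=s+\frac{\zeta_0}r-\frac{d-1}{\sin s}\,\theta_1\zeta_1 .
$$
One has $\|T\|\leq C$, $\|T^{-1}\|\leq Cr$ and $|\det T|=(d-1)\Theta/r$. The terms of $h$ which are linear in $\zeta_1$ cancel, and Taylor's formula gives
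$$
r(h-\lambda_*)=2\zeta_0\sin s+r(\xi_1-s)^2f_1+rt_1^2f_2+rt_1t_2^2f_3 .
$$
Here $f_1,f_2,f_3$ are smooth functions of $(s,\xi_1,t)$, and the last term is absent if $d=2$. On the support of $\hat w_\varphi$, the variables $\zeta_j$ with $j\geq1$ are bounded and $|h-\lambda_*|\leq1/r$, whence $|\xi_1-s|\leq C\theta_1$. By \eqref{eq_widths}, the last formula shows that $\zeta_0$ is bounded there as well. It also shows that every derivative of $r(h-\lambda_*)$ with respect to $\zeta$ is bounded there, uniformly in $k$ and $\varphi$. With \eqref{eq_piece} we conclude that
$$
\hat w_\varphi=r^{-1/2+\varepsilon}\Theta^{-1/2}\Phi(\zeta),
$$
where $\Phi$ belongs to a fixed bounded subset of $C_c^\infty(\R^d)$. Consequently
$$
W_\varphi(x):=\Big|\int e^{ix\cdot\xi}\hat w_\varphi(\xi)\,\d\xi\Big|\leq Cr^{-3/2+\varepsilon}\Theta^{1/2}\<T^*x\>^{-4}=Cr^{-2+4\varepsilon}\<T^*x\>^{-4}.
$$
Since $\<x\>\leq Cr\<T^*x\>$, we get $W_\varphi(x)\leq Cr^{\rho-2+4\varepsilon}\<x\>^{-\rho}$. Since $\|T\|\leq C$ and $d\leq3$, a comparison with an integral gives $\sum_x\<T^*x\>^{-4}\leq C|\det T|^{-1}\leq Cr^{2-6\varepsilon}$, and so $\sum_xW_\varphi(x)\leq Cr^{-2\varepsilon}$. There are at most $Cr^\varepsilon$ pieces for each $k$. Both bounds can therefore be summed if $5\varepsilon<2-\rho$.
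\end{proof}

The function $w$ changes sign, whereas weights are non-negative. We deal with this by working with odd functions.

\begin{proof}[Proof of Theorem \ref{thm_sharp}]
1. We may assume that $\rho>1$. Let first $d\leq3$ and $X=\Z^d$. Write $\tilde x:=(-x_1,x_2,\dots,x_d)$, and set
$$
x_*:=(1,0,\dots,0),\qquad Y:=\{x\in\Z^d\mid x_1\geq1\}\setminus\{x_*\}.
$$
Let $H_Y$ be the compression of $H_0$ to $\ell^2(Y)$. If $d=1$, it is a translate of $H_D$. If $d\geq2$, the functions on $\{x_1\geq1\}$ which are odd in each of the variables $x_2,\dots,x_d$ vanish at $x_*$. They form a reducing subspace for $H_Y$, on which $H_Y$ is equivalent to $H_D$ by restriction to $\N^d$. So in all cases Lemma \ref{lem_w} provides a real $w\in\ell^1(Y)$, with $|w(y)|\leq C\<y\>^{-\rho}$, whose spectral measure for $H_Y$ is $\phi^2\d\lambda$.

For $y\in Y$ put $v(y):=w(y)+1$ if $y$ is a neighbor of $x_*$, and $v(y):=w(y)$ otherwise. If $v(y)<0$, we join $x_*$ to $y$ and $\tilde x_*$ to $\tilde y$. If $v(y)>0$, we join $x_*$ to $\tilde y$ and $\tilde x_*$ to $y$. These new edges receive the weight $|v(y)|$. The function $\deg_{F_+}$ equals $\|v\|_1$ at $x_*$ and $\tilde x_*$, equals $|v(y)|$ at $y$ and $\tilde y$, and vanishes on $\{x_1=0\}$. We finally set
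$$
R:=-\deg_{F_+}+(E_0-2d)\,\mathbf 1_{\{x_*,\tilde x_*\}},
$$
so that the required decay holds.

The functions with $f(\tilde x)=-f(x)$ form a reducing subspace for $H$. We identify it with $\C\oplus\ell^2(Y)$ by restriction to $\{x_*\}\cup Y$. In this representation the new edges contribute $v(y)$ to the matrix element between $x_*$ and $y$, and the initial edges contribute $-1$ when $y$ is a neighbor of $x_*$. The restriction of $H$ is therefore
$$
\begin{pmatrix}E_0&\<\,\cdot\,,w\>\\ w&H_Y\end{pmatrix}.
$$
By the Schur complement formula, the upper left entry of its resolvent is the right-hand side of \eqref{eq_Friedrichs}. Hence $\nu$ is a spectral measure of $H$, and Lemma \ref{lem_Friedrichs}(i) gives the result.

For $d\geq4$, take the vertex set $\Z^d\times\{-1,0,1\}$. The layer $\Z^d\times\{0\}$ carries all the edges of $\Z^d$, the layers $\Z^d\times\{\pm1\}$ carry only the edges in the first two directions, and $(\mu,0)$ is joined to $(\mu,\pm1)$. This is a connected $d$-dimensional topological crystal. We perform the above two-dimensional perturbation on each of the two planes $\{(\mu,\pm1)\mid\mu_3=\dots=\mu_d=0\}$. The functions which are supported by these planes and satisfy $f(\mu,-1)=-f(\mu,1)$ form a reducing subspace. On this subspace $H-1$ is the operator constructed for $\Z^2$.

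2. Join each $x\neq0$ to $-x$ by one edge of weight $\frac12\<x\>^{-1}$. On functions with $f(-x)=-f(x)$ one has $H=H_0+\Lambda^{-1}$, and we meet the classical obstruction for the Coulomb potential \cite{Do}. Let $\psi\neq0$ be such a function, with $\F\psi$ smooth and supported in $\{\nabla h_0\neq0\}$, and set $\psi_t:=e^{-itH_0}\psi$. By non-stationary phase, the norm of $\psi_t$ outside some region $ct\leq|x|\leq Ct$ is $O(t^{-2})$. For large $t$ it follows that $\|\Lambda^{-1}\psi_t\|\leq C/t$ and $\<\Lambda^{-1}\psi_t,\psi_t\>\geq c/t$ with some $c>0$. If $e^{itH}\psi_t$ had a limit $\varphi$ as $t\to+\infty$, then
$$
\frac{\d}{\d t}\<e^{itH}\psi_t,\varphi\>=i\<\Lambda^{-1}\psi_t,e^{-itH}\varphi\>=i\<\Lambda^{-1}\psi_t,\psi_t\>+o(1/t).
$$
The imaginary part of $\<e^{itH}\psi_t,\varphi\>$ would be unbounded, which is impossible. The case $t\to-\infty$ is identical.
\end{proof}

\end{document}
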